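\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\title[Triangulating 0/1-Polytopes by Edge Paths]{A Regular Triangulation of Every 0/1-Polytope by Edge Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every 0/1-polytope has a regular triangulation in which the vertices of each maximal simplex, read in lexicographic order, form a path in the graph of the polytope. For matroid base polytopes this strengthens the theorem of Backman and Liu that a regular unimodular triangulation exists. We deduce that every $d$-dimensional integral generalized permutahedron of type $B$ has a regular triangulation whose simplices have lattice quotient $(\bb Z/2)^m$ with $m\le d/3$. This is best possible, and it sharpens Vall\'ee's theorem that the volumes can be taken to be powers of two.
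\end{abstract}

\maketitle

\section{Introduction}

Backman and Liu \cite{BL} proved that matroid base polytopes, and more generally integral generalized permutahedra, have regular unimodular triangulations. This settled a conjecture of Haws \cite{Haws}. The most obvious strengthening, that the triangulation can also be made flag, has since been refuted by the Fano matroid \cite{DFMR,BCLLM}. There are two reasons to look for a strengthening of another kind.

The first concerns the graph of the polytope. The arithmetic input in \cite{BL} is the total unimodularity of the edge directions $e_i-e_j$. However, many edges of a triangulation are diagonals of the polytope, and unimodularity is reached indirectly, through the lattices spanned by pairs of faces. If the vertices of a simplex are strung together by edges of the polytope, then its volume is simply a determinant of edge vectors. This happens in the staircase triangulation of a product of simplices \cite{DRS} and in Stanley's triangulation of an order polytope \cite{Sta}, and graph-theoretic criteria for the unimodularity of a simplex of bases were studied by Haws \cite{Haws}. Much is known about individual paths on an arbitrary 0/1-polytope. Naddef \cite{Nad} bounded the diameter by the dimension, and lexicographic rules have been used to find short monotone paths \cite{BDKS} and Hamilton paths \cite{MM}. One can ask whether such paths can be made to fit together into a triangulation.

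The second reason comes from other root systems. In type $B$ the role of matroids is played by delta-matroids, and the delta-matroid polytope
\[
\Delta=\conv\{000,\,011,\,101,\,110\}
\]
has normalized volume $2$ and no lattice points besides its vertices. So unimodular triangulations need not exist; see Morales \cite{Mor} for a further example. Vall\'ee \cite{Val} recently adapted the argument of \cite{BL} to show that every integral generalized permutahedron of type $B$ has a regular triangulation in which all normalized volumes are powers of two. This raises the question of which powers of two, and which quotient groups, are really needed.

In this paper we answer both questions. Our main result, Theorem~\ref{main}, says that \emph{every} 0/1-polytope has a regular triangulation whose maximal simplices are spanned by lexicographically increasing edge paths. It makes no assumption on the edge directions, and a single height function serves for all 0/1-polytopes in $\bb R^n$. For a matroid it gives a regular unimodular triangulation in which each maximal simplex is a sequence of basis exchanges (Corollary~\ref{matroid}). We then prove a version for arbitrary finite point sets (Theorem~\ref{sets}). In type $B$ and dimension $d$ this gives a regular triangulation in which the lattice quotient of every simplex is killed by $2$ and has order at most $2^{\lfloor d/3\rfloor}$, and both bounds are optimal (Corollary~\ref{typeB}). The first bound extends to jump systems (Corollary~\ref{jump}). Finally, Example~\ref{noDelta} shows that excluding $\Delta$ does not restore unimodularity. We do not know whether dilating by $2$ does; see Remark~\ref{open}.

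\section{Preliminaries}

Our reference for regular subdivisions is \cite{DRS}. We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\bb R^n$. For $S\subseteq\bb R^n$, the affine span of $S$ is $\aff(S)$ and the parallel linear space is $\lin(S)$. The indicator function of $S$ is $\one_S$. In the \emph{lexicographic order}, $u<v$ means that $u_i<v_i$ for the first index $i$ with $u_i\ne v_i$. A \emph{0/1-polytope} is the convex hull of a nonempty subset of $\{0,1\}^n$, and a \emph{unit cube} is a set $z+[0,1]^n$ with $z\in\bb Z^n$. It is convenient to treat faces and cells as finite sets of points.

\begin{definition}
Let $A\subset\bb R^n$ be finite and nonempty, and let $f:A\to\bb R$. A \emph{cell} of the subdivision \emph{induced} by $f$ is the set of minimizers of $f-\varphi$ on $A$, for some affine function $\varphi$. The convex hulls of the cells subdivide $\conv(A)$, and subdivisions arising in this way are called \emph{regular}. A cell $C$ is \emph{maximal} if $\aff(C)=\aff(A)$, and it is an \emph{edge} if $|C|=2$. The subdivision is a \emph{triangulation} if all maximal cells are affinely independent. The \emph{faces} of $A$ are the cells induced by $f=0$.
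\end{definition}

For $V\subseteq\{0,1\}^n$, the faces of $V$ are the vertex sets of the nonempty faces of $\conv(V)$. We use the following standard facts; see \cite[Section 2.3]{DRS}.

\begin{lem}\label{refine}
A face of a cell is a cell. In particular, a face of a face is a face. If $f,g:A\to\bb R$ and $\epsilon>0$ is small enough, then the maximal cells induced by $f+\epsilon g$ are the maximal cells induced by the restrictions $g|_C$, where $C$ runs over the maximal cells induced by $f$.
\end{lem}

\begin{definition}
Let $T$ be a simplex with vertices $v_0<v_1<\dots<v_d$ in lexicographic order. The \emph{steps} of $T$ are the vectors $v_i-v_{i-1}$. A triangulation of a 0/1-polytope $P$ is a \emph{path triangulation} if, for each maximal simplex, all the segments $[v_{i-1},v_i]$ are edges of $P$.
\end{definition}

\begin{definition}
The \emph{lattice quotient} $G(T)$ of a lattice simplex $T$ is the quotient of $\lin(T)\cap\bb Z^n$ by the subgroup generated by the differences of the vertices of $T$. Its order is the \emph{normalized volume} of $T$, and $T$ is \emph{unimodular} if $G(T)=0$.
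\end{definition}

The steps generate the same subgroup as all the differences of vertices. Hence $G(T)$ is the torsion subgroup of the quotient of $\bb Z^n$ by the steps. If $T'$ is a face of $T$, then $G(T')$ embeds in $G(T)$.

\begin{definition}
A lattice polytope in $\bb R^n$ is an \emph{integral generalized permutahedron of type $B$} if each of its edges is parallel to some $e_i$ or $e_i\pm e_j$. It is of \emph{type $A$} if each edge is parallel to some $e_i-e_j$. The 0/1-polytopes of type $B$ are the \emph{delta-matroid polytopes}. Those of type $A$ are the \emph{matroid base polytopes} $P_M$, whose vertices are the indicator vectors of the bases of a matroid $M$ \cite{GGMS}.
\end{definition}

\begin{lem}[{\cite[Proposition 2.12]{EFLS}; see also \cite{BC}}]\label{dice}
A nonempty intersection of an integral generalized permutahedron of type $B$ with a unit cube is a lattice translate of a delta-matroid polytope.
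\end{lem}

The next lemma rests on the classical description of the incidence matrix of a signed graph \cite{Zas}.

\begin{lem}\label{signed}
Let $T$ be a $d$-dimensional lattice simplex whose steps have $\ell^1$-norm at most $2$. Then $G(T)\cong(\bb Z/2)^m$ for some $m$. If every step has the form $e_i-e_j$, then $m=0$. If $T$ lies in a unit cube, then $3m\le d$.
\end{lem}

\begin{proof}
Form a graph on $[n]$ with an edge $ij$ for each step $\pm e_i\pm e_j$, $i\neq j$, and a loop at $i$ for each step $\pm e_i$ or $\pm2e_i$. The quotient of $\bb Z^n$ by the steps is a direct sum over the components of this graph. Take a component with $k$ vertices and a spanning tree of it. After changing the signs of some coordinates, the tree steps have the form $e_i-e_j$, so the coordinate sum identifies the quotient of $\bb Z^k$ by these steps with $\bb Z$. The steps are linearly independent, so the component contains at most one further step, and its coordinate sum is $\pm1$ or $\pm2$. Thus the component contributes $\bb Z/2$ to $G(T)$ if it has a further step of sum $\pm2$, and nothing otherwise. If all steps have the form $e_i-e_j$, then no sign changes are needed and no further step exists.

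Suppose that $T$ lies in a unit cube, so that $\pm 2e_i$ is never a step. A contributing component has $k$ vertices and $k$ steps, and $k\ge 2$. If $k=2$, its steps are $\pm(e_i+e_j)$ and $\pm(e_i-e_j)$, and no other step changes $x_i$ or $x_j$. Then $x_i+x_j$ has constant parity on the vertices of $T$. This is impossible, since the parity differs on the two diagonals of a unit square. So each contributing component uses at least three of the $d$ steps.
\end{proof}

\begin{definition}[\cite{BC}]
A nonempty set $J\subseteq\bb Z^n$ is a \emph{jump system} if the following holds for all $x,y\in J$. Whenever $x'\notin J$ is obtained from $x$ by moving one coordinate one unit towards $y$, some point of $J$ is obtained from $x'$ by moving one coordinate one unit towards $y$.
\end{definition}

Examples are the lattice points of an integral generalized permutahedron of type $B$, and the degree sequences of the spanning subgraphs of a graph. A function $q(x)=\sum_i q_i(x_i)$ is called \emph{separable}. It is \emph{separable convex} if every $q_i$ is convex.

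\begin{thrm}[Ando--Fujishige--Naitoh \cite{AFN}; see also \cite{ST}]\label{local}
Let $J$ be a finite jump system and let $q$ be separable convex. If $x\in J$ does not minimize $q$ on $J$, then there is $y\in J$ with $\|y-x\|_1\le2$ and $q(y)<q(x)$.
\end{thrm}

\section{A path triangulation}

This section is devoted to the following theorem and its consequences.

\begin{thrm}\label{main}
Every 0/1-polytope has a regular path triangulation.
\end{thrm}

We first describe the construction informally. From \cite{BL} we borrow the idea of a height function built from terms of very different sizes, each of which is linear once an initial string of coordinates has been fixed. The terms are arranged differently here. In \cite{BL} one splits along $x_1$, couples $x_1$ to all the later coordinates, and recurses on the deletion and the contraction. We instead couple $x_j$ to all the \emph{earlier} coordinates in round $j$. After $j$ rounds, each maximal cell will be a chain of faces of the polytope, in which any two consecutive faces together form a face. After $n$ rounds these faces are vertices, and the chain is an edge path.

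Fix a nonempty set $V\subseteq\{0,1\}^n$. Put $N=2(n+2)!$ and $K=2N$, and for $j\in[n]$ define
\[
h_j(x)=K^{\beta_j(x)}\,x_j,\qquad\text{where}\qquad \beta_j(x)=\sum_{i<j}2^{\,j-1-i}x_i .
\]
Thus $\beta_j(x)$ is the integer with binary digits $x_1\dots x_{j-1}$.

Let $C\subseteq V$ and $0\le j\le n$. The \emph{$j$-blocks} of $C$ are the nonempty sets obtained by grouping its points according to their first $j$ coordinates. List them as $C_1,\dots,C_m$ in lexicographic order. We call $C$ \emph{$j$-admissible} if
\begin{enumerate}[(i)]
\item each $\one_{C_i}$ agrees on $C$ with an affine function, and
\item each $C_i$, and each union $C_i\cup C_{i+1}$, is a face of $V$.
\end{enumerate}
We need two lemmas. The first is the only use of the size of $K$.

\begin{lem}\label{scales}
Let $c_1,\dots,c_m$ be positive numbers with $c_{l+1}\ge Kc_l$. Let $z_1,\dots,z_m$ be integers, not all zero, with $\sum_l|z_l|\le N$, and let $k$ be the largest index with $z_k\ne0$. Then
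\[
c_k/2\le\Bigl|\sum_l z_lc_l\Bigr|\le Nc_k .
\]
\end{lem}

\begin{proof}
The upper bound is clear. For the lower bound, $|z_kc_k|\ge c_k$, while the other terms have total absolute value at most $Nc_k/K=c_k/2$.
\end{proof}

\begin{lem}\label{step}
Let $j\in[n]$, let $C\subseteq V$ be $(j-1)$-admissible, and let $D$ be a maximal cell of the subdivision of $C$ induced by $-h_j$. Then $D$ is $j$-admissible.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_m$ be the $(j-1)$-blocks of $C$, and write $t(x)=x_j$. On $C_i$ we have $h_j=c_it$, where the $c_i$ are positive constants with $c_{i+1}\ge Kc_i$. Since $D$ is a cell, there is an affine function $\varphi$ such that $h_j\le\varphi$ on $C$, with equality exactly on $D$.

Put $D_i=D\cap C_i$. This set is nonempty. Otherwise the affine function given by (i) would vanish on $D$ but not on $C$, although $\aff(D)=\aff(C)$. The $j$-blocks of $D$ are the nonempty sets in the list
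\[
D_1\cap\{t=0\},\quad D_1\cap\{t=1\},\quad\dots,\quad D_m\cap\{t=0\},\quad D_m\cap\{t=1\},
\]
in this order. Call the index $i$ \emph{split} if $t$ takes both values on $D_i$.

Choose an affinely independent set $B\subseteq D$ with $\aff(B)=\aff(C)$. For $l\in[m]$, let $g_l$ be the affine function on $\aff(C)$ that equals $t$ on $B\cap C_l$ and vanishes on $B\setminus C_l$. Comparing values on $B$ gives
\begin{equation}\label{phi}
\varphi=\sum_{l}c_lg_l\qquad\text{on }\aff(C).
\end{equation}
Apply Cramer's rule to a nonsingular $|B|\times|B|$ submatrix of the 0/1 matrix with columns $(1,b)$, $b\in B$. It gives an integer $1\le r\le(n+1)!$ such that every barycentric coordinate, with respect to $B$, of every point of $C$ has the form $p/r$ with $p\in\bb Z$ and $|p|\le(n+1)!$. Now $g_l(w)$ is the sum of the barycentric coordinates of $w$ at the points of $B\cap C_l\cap\{t=1\}$. These sets are disjoint and $|B|\le n+1$, so
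\begin{equation}\label{bounded}
rg_l(w)\in\bb Z\qquad\text{and}\qquad\sum_l|rg_l(w)|\le N/2\qquad\text{for all }w\in C.
\end{equation}

\smallskip
\emph{Step 1: $D$ satisfies \textup{(i)}.} Let $w\in D_i$. Since $\varphi(w)=c_it(w)$, equation \eqref{phi} gives
\[
\sum_l r\bigl(g_l(w)-\delta_{il}\,t(w)\bigr)c_l=0 .
\]
By \eqref{bounded}, the coefficients of the $c_l$ are integers whose absolute values sum to at most $N/2+r\le N$. By Lemma~\ref{scales} they all vanish. Hence, on $D$, the function $g_l$ is the indicator of $D_l\cap\{t=1\}$, and $\one_{C_l}-g_l$ is the indicator of $D_l\cap\{t=0\}$. Both agree with affine functions.

\smallskip
\emph{Step 2: if neither $i$ nor $i+1$ is split, and $v,w\in C_i$, then $\varphi(w)-\varphi(v)$ does not lie in the open interval $(c_i,c_{i+1})$.} Suppose that $l$ is not split, so that $t$ has a constant value $\tau$ on $D_l$. Then $g_l$ and $\tau\one_{C_l}$ agree on $B$. By (i) for $C$, they agree on all of $C$, and in particular $g_l(w)=g_l(v)$. Therefore
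\[
\varphi(w)-\varphi(v)=\frac1r\sum_{l\text{ split}}z_lc_l,\qquad z_l=r\bigl(g_l(w)-g_l(v)\bigr),
\]
and by \eqref{bounded} the $z_l$ are integers with $\sum_l|z_l|\le N$. If they are all zero we are done. Otherwise let $k$ be the largest index with $z_k\ne0$. As $k$ is split, either $k<i$ or $k>i+1$. In the first case Lemma~\ref{scales} gives $|\varphi(w)-\varphi(v)|\le Nc_k<c_i$. In the second it gives $|\varphi(w)-\varphi(v)|\ge c_k/(2r)\ge c_{i+1}$.

\smallskip
\emph{Step 3: $D$ satisfies \textup{(ii)}.} For $s\in\bb R$, let $F_l(s)$ be the face of $C_l$ on which $st-\varphi$ is maximal. Then $D_l=F_l(c_l)$ is a face of $C_l$, hence of $V$, and so are the $j$-blocks that it contains. If two consecutive $j$-blocks lie in the same $D_l$, then their union is the face $D_l$. It remains to show that $X\cup Y$ is a face of $V$, where $X$ is the last $j$-block in $D_i$ and $Y$ is the first $j$-block in $D_{i+1}$.

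Consider how $F_l(s)$ depends on $s$. If $t$ is constant on $C_l$, then $F_l(s)$ does not depend on $s$. Otherwise, let $F_l^0$ and $F_l^1$ be the sets of minimizers of $\varphi$ on $C_l\cap\{t=0\}$ and on $C_l\cap\{t=1\}$. Define the \emph{threshold} $\theta_l=\varphi(w)-\varphi(v)$, where $v\in F_l^0$ and $w\in F_l^1$. Then
\[
F_l(s)=\begin{cases}F_l^0& s<\theta_l,\\ F_l^0\cup F_l^1& s=\theta_l,\\ F_l^1& s>\theta_l.\end{cases}
\]
In particular, $l$ is split exactly when $\theta_l$ is defined and equals $c_l$. Moreover, in every case $F_i(s)=X$ for $s$ slightly larger than $c_i$, and $F_{i+1}(s)=Y$ for $s$ slightly smaller than $c_{i+1}$.

Let $I=(c_i,c_{i+1})$. Suppose that neither $F_i(s)$ nor $F_{i+1}(s)$ is constant for $s\in I$. Then both $\theta_i$ and $\theta_{i+1}$ are defined and lie in $I$, so neither $i$ nor $i+1$ is split. But then $\theta_i\in I$ contradicts Step 2. So one of the two faces is constant on $I$. By taking $s$ close to the appropriate end of $I$, we find a single $s$ with
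\[
F_i(s)=X\qquad\text{and}\qquad F_{i+1}(s)=Y.
\]
Choose $\gamma\in\bb R$ so that $st-\varphi+\gamma\one_{C_i}$ takes the same value on $X$ and on $Y$. By (i) this function agrees on $C$ with an affine function, and its set of maximizers on $C_i\cup C_{i+1}$ is $X\cup Y$. Since $C_i\cup C_{i+1}$ is a face of $V$, so is $X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be the vertex set of the polytope. Put $f_0=0$ and $f_j=f_{j-1}-\epsilon_jh_j$, where each $\epsilon_j>0$ in turn is small enough for Lemma~\ref{refine} to apply. The only maximal cell induced by $f_0$ is $V$, which is $0$-admissible. By Lemmas~\ref{refine} and~\ref{step} and induction, every maximal cell induced by $f_j$ is $j$-admissible.

Let $T$ be a maximal cell induced by $f_n$. Its $n$-blocks are its points $v_0<\dots<v_d$. By (i), the indicator of each point agrees on $T$ with an affine function, so $T$ is affinely independent. By (ii), each pair $\{v_{i-1},v_i\}$ is a face of $V$, that is, an edge of the polytope.
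\end{proof}

There are only finitely many choices of $V$, so the $\epsilon_j$ can be chosen to work for all of them. We record the resulting explicit form of the theorem.

\begin{thrm}\label{explicit}
Let $K=4(n+2)!$. For $1\gg\epsilon_1\gg\dots\gg\epsilon_n>0$, the function
\[
f(x)=-\sum_{j=1}^n\epsilon_jK^{\beta_j(x)}x_j
\]
induces a path triangulation on every nonempty subset of $\{0,1\}^n$.
\end{thrm}

\begin{remark}
Theorem~\ref{explicit} contains Naddef's bound \cite{Nad} on the diameter of a $d$-dimensional 0/1-polytope. Given two vertices, we may reflect coordinates, pass to a face, and delete constant coordinates, so that the vertices become $0$ and $(1,\dots,1)$. The linear function $-\sum_j\epsilon_jK^{2^{j-1}-1}x_j$ is at most $f$ on $\{0,1\}^n$, with equality at these two points. So they lie in a common maximal simplex, and are joined by a path of at most $d$ edges.
\end{remark}

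\begin{remark}
Theorem~\ref{main} fails as soon as a third coordinate value is allowed. There is a pentagon with vertices in $\{0,1,2\}^2$. A triangulation of it by edge paths would have three triangles, each using two of the five sides.
\end{remark}

For matroids we obtain the main theorem of \cite{BL} in a stronger form.

\begin{cor}\label{matroid}
Every matroid base polytope has a regular unimodular triangulation in which each maximal simplex is a lexicographically increasing sequence of bases, each obtained from the previous one by a single exchange.
\end{cor}

\begin{proof}
In a path triangulation of $P_M$, every step of a maximal simplex has the form $e_i-e_j$. Apply Lemma~\ref{signed}.
\end{proof}

To leave the unit cube, we replace the graph of the polytope by the graph of a subdivision induced by a separable function. Let $A\subset\bb R^n$ be finite and nonempty, and let $a_{i,0}<\dots<a_{i,k_i}$ be the values of $x_i$ on $A$. Below, a separable function $q=\sum_iq_i(x_i)$ is \emph{generic} if the vector of values $(q_i(a_{i,s}))_{i,s}$ avoids a certain finite union of proper linear subspaces, which is specified in the proof.

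\begin{thrm}\label{sets}
Let $A\subset\bb R^n$ be finite and nonempty, and let $\mathcal S$ be the subdivision induced on $A$ by a generic separable function $q$. Then $\mathcal S$ is refined by a regular triangulation in which the vertices of each maximal simplex, in lexicographic order, form a path of edges of $\mathcal S$.
\end{thrm}

\begin{proof}
Let $p=\sum_ik_i$. Define $y:A\to\{0,1\}^p$ by setting $y_{i,s}(x)=1$ if $x_i\ge a_{i,s}$ and $y_{i,s}(x)=0$ otherwise, for $i\in[n]$ and $s\in[k_i]$. List the coordinates first by $i$ and then by $s$. Then $y$ is injective and preserves the lexicographic order. Since
\[
q_i(x_i)=q_i(a_{i,0})+\sum_{s=1}^{k_i}\bigl(q_i(a_{i,s})-q_i(a_{i,s-1})\bigr)y_{i,s}(x),
\]
we have $q=\lambda\circ y$ for an affine function $\lambda$ on $\bb R^p$, and every affine function arises from some $q$. The same formula gives an affine map $\pi:\bb R^p\to\bb R^n$ with $\pi(y(x))=x$ for $x\in A$.

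For each $W\subseteq y(A)$ such that $\pi$ is not injective on $\aff(W)$, choose a line $L_W\subseteq\aff(W)$ on which $\pi$ is constant. The genericity we require is that $\lambda$ be nonconstant on each of these finitely many lines.

Let $C$ be a cell of $\mathcal S$, say the set of minimizers of $q-\varphi$, and let $W=y(C)$. The affine function $\lambda-\varphi\circ\pi$ is constant on $W$, hence on $\aff(W)$. If $L_W$ were defined, $\lambda$ would be constant on it. So $\pi$ restricts to an affine isomorphism $\aff(W)\to\aff(C)$ carrying $W$ to $C$.

Now take $f$ from Theorem~\ref{explicit} for $\{0,1\}^p$, and let $\epsilon>0$ be small. By Lemma~\ref{refine}, the function $q+\epsilon f\circ y$ subdivides each maximal cell $C$ of $\mathcal S$ as $f$ subdivides $y(C)$. It therefore induces a triangulation. Each maximal simplex is spanned by a lexicographically increasing path of edges of some such $C$, and these are edges of $\mathcal S$.
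\end{proof}

For $A\subset\bb Z^n$ we always apply Theorem~\ref{sets} with each $q_i:\bb Z\to\bb R$ strictly convex. A generic choice is obtained from $q_i(t)=t^2$ by slightly perturbing finitely many values. Each point of $A$ is then the unique minimizer of $q-\varphi$ for some affine $\varphi$, so the triangulation has vertex set $A$.

\begin{cor}\label{typeB}
Let $P$ be a $d$-dimensional integral generalized permutahedron of type $B$. Then $P$ has a regular triangulation with vertex set $P\cap\bb Z^n$ such that, for every maximal simplex $T$, all steps have the form $\pm e_i$ or $\pm e_i\pm e_j$ with $i\neq j$, and
\[
G(T)\cong(\bb Z/2)^m\qquad\text{for some }m\le\lfloor d/3\rfloor .
\]
If $P$ is of type $A$, then all steps have the form $e_i-e_j$ and the triangulation is unimodular.

Conversely, for every $d$ there is a $d$-dimensional delta-matroid polytope in which every $d$-dimensional lattice simplex has normalized volume at least $2^{\lfloor d/3\rfloor}$.
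\end{cor}

\begin{proof}
Apply Theorem~\ref{sets} to $A=P\cap\bb Z^n$. For each unit cube $U$, strict convexity gives an affine function $\varphi$ such that $q-\varphi$ vanishes on $U\cap\bb Z^n$ and is positive at all other lattice points. So $A\cap U$ is a cell of $\mathcal S$ whenever it is nonempty. By Lemma~\ref{dice} we have $\conv(A\cap U)=P\cap U$. These polytopes cover $P$, so they account for all maximal cells of $\mathcal S$, and by the same lemma their edge vectors have the form $\pm e_i$ or $\pm e_i\pm e_j$. Hence every maximal simplex lies in a unit cube and has steps of this form. If $P$ is of type $A$, the coordinate sum is constant on $P$, so the steps have the form $e_i-e_j$. Lemma~\ref{signed} now gives the statements about $G(T)$.

For the converse, let $m=\lfloor d/3\rfloor$ and consider the delta-matroid polytope $\Delta^m\times[0,1]^{d-3m}$. Its lattice points have even coordinate sum in each of the $m$ factors $\Delta$. They therefore lie in a sublattice of $\bb Z^d$ of index $2^m$.
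\end{proof}

In particular, all barycentric coordinates of a lattice point of $kP$, with respect to this triangulation and scaled to have sum $k$, are half-integers. In \cite{Val} the corresponding denominator is a power of two that is allowed to depend on $n$.

Theorem~\ref{sets} also applies when the cells of $\mathcal S$ do not lie in unit cubes. Recall that the \emph{Graver basis} of an integer matrix $H$ consists of the nonzero integer vectors in $\ker H$ that are not a sum $z'+z''$ of two nonzero integer vectors in $\ker H$ with $z'_iz''_i\ge0$ for all $i$. After adding slack variables, part (2) below applies to the lattice points of any lattice polytope.

\begin{cor}\label{jump}
Let $A\subset\bb Z^n$ be finite and nonempty. Then $\conv(A)$ has a regular triangulation with vertex set $A$ and the following properties.
\begin{enumerate}
\item If $A$ is a jump system, then all steps of maximal simplices have $\ell^1$-norm at most $2$, and every $G(T)$ is killed by $2$.
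\item If $A=\{z\in\bb Z^n_{\ge0}:Hz=b\}$, then all steps of maximal simplices belong to the Graver basis of $H$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the triangulation of Theorem~\ref{sets}, and let $\{u,v\}$ be an edge of $\mathcal S$. Then $u$ and $v$ are the only minimizers on $A$ of a separable convex function $q'=q-\varphi$.

For (1), add a small linear function to $q'$ so that $v$ becomes the unique best point of $A$ and $u$ the unique second best. Theorem~\ref{local}, applied at $u$, gives $\|v-u\|_1\le2$. Now use Lemma~\ref{signed}.

For (2) we use a standard convexity argument \cite{MSW}. Suppose that $v-u=z'+z''$ as in the definition above. The points $u+z'$ and $u+z''$ lie coordinatewise between $u$ and $v$, so they belong to $A$. By convexity in each coordinate, $q'(u+z')+q'(u+z'')\le q'(u)+q'(v)$. Hence $u+z'$ is a third minimizer, a contradiction.
\end{proof}

\begin{example}
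Let $M$ be the uniform matroid of rank $2$ on $[4]$, so that $P_M$ is an octahedron. Its bases, in the lexicographic order of their indicator vectors, are $34,24,23,14,13,12$. The function $h_1$ is linear, and $h_2=x_2+(K-1)x_1x_2$. So the second round lowers the vertex $12$, and this already produces a triangulation. Its maximal simplices are the four exchange paths
\begin{gather*}
34\to24\to23\to12,\qquad 34\to24\to14\to12,\\
34\to23\to13\to12,\qquad 34\to14\to13\to12.
\end{gather*}
\end{example}

Up to symmetry, $\Delta$ is the only delta-matroid polytope that is a non-unimodular simplex \cite{Val}. One might therefore hope that a delta-matroid polytope has a unimodular triangulation whenever no three-dimensional face of the cube meets it in a copy of $\Delta$. This is false.

\begin{example}\label{noDelta}
Let $a_1,a_2,a_3,v$ be a basis of $\bb F_2^4$, and put $b_i=a_i+v$ and $u=a_1+a_2+a_3$. Let $M$ be the matroid of these eight vectors, and let $E=\{a_1,a_2,a_3,b_1,b_2,b_3\}$. Project $P_M$ by keeping the coordinates in $E$ and replacing $x_u,x_v$ by the single coordinate $z=x_u-x_v$. Every edge of the image is parallel to the image of an edge, so the image is of type $B$. By Lemma~\ref{dice}, its intersection $Q$ with $[0,1]^7$ is a delta-matroid polytope. We write $X+i$ for $X\cup\{i\}$. For $X\subseteq E$,
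\begin{itemize}
\item $(X,1)$ is a vertex of $Q$ exactly when $X+u$ is a basis;
\item $(X,0)$ is a vertex of $Q$ exactly when $X$ is a basis, or $X+u+v$ is a basis, or both $X+u$ and $X+v$ are bases.
\end{itemize}
The last alternative holds exactly when $X$ contains one element of each pair $\{a_i,b_i\}$ and an odd number of the $b_i$. The four such sets occur with both $z=0$ and $z=1$, and these eight vertices average to the center of the cube. So $(1,\dots,1)\in2Q$. If this point were a sum of two vertices $(X,1)$ and $(E\setminus X,0)$, then $|X|=3$, and $E\setminus X$ would be one of the four sets. But then the vectors in $X$ sum to $u$, so $X+u$ is not a basis. Hence $Q$ has no unimodular triangulation.

Suppose that the vertices of $Q$ in some three-dimensional face of the cube form exactly one of its two parity classes. Let $Y\subseteq E$ be the set of coordinates that equal $1$ throughout this face. Vertices with $z=1$ have $|X|=3$, and those with $z=0$ have $2\le|X|\le4$. This leaves three cases.
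\begin{enumerate}[(a)]
\item The vertices are $(Y,0)$, $(Y+i+j,0)$, $(Y+i,1)$, $(Y+j,1)$. In the rank-two matroid $M/Y$, the pairs $uv$, $ij$, $iu$, $ju$ are bases. One of $i,j$, say $i$, is not parallel to $v$. Then $(Y+i,0)$ is also a vertex.
\item The vertices are $Y$, $Y+i+j$, $Y+i+k$, $Y+j+k$, with $z=0$. In $M/Y$, the pairs $uv$, $ij$, $ik$, $jk$ are bases. One of $i,j,k$, say $i$, is parallel to neither $u$ nor $v$. Then $(Y+i,0)$ is also a vertex.
\item The vertices are $Y+i$, $Y+j$, $Y+k$, $Y+i+j+k$, with $z=0$. Apply the argument of (b) to the dual of $(M/Y)|\{i,j,k,u,v\}$. After relabeling, it shows that $(Y+j+k,0)$ is also a vertex.
\end{enumerate}
Each case is a contradiction, so no such face exists.
\end{example}

\begin{remark}\label{open}
Corollary~\ref{typeB} determines how far from unimodular a triangulation of an integral generalized permutahedron $P$ of type $B$ may have to be. A natural next question is whether $2P$ always has a regular unimodular triangulation. We have not been able to decide this, nor even whether $2P$ always has the integer decomposition property.
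\end{remark}

\end{document}
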